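\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Quantization of affine toric varieties]{A short proof of deformation quantization for affine toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that all Poisson structures on affine toric varieties over a field of characteristic zero admit deformation quantizations. It rests on the formality theorem for affine space, the Poincar\'e lemma, and the linear independence of any three rays of a pointed cone. We also show that such a Poisson structure need not lift to an invariant Poisson structure on the Cox ring, as the earlier argument required.
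\end{abstract}

\keywords{Deformation quantization; Poisson structures; Toric singularities}
\subjclass[2020]{13D10, 14M25, 53D55}

\maketitle

\section{Introduction}

Deformation quantization, as formulated by Bayen, Flato, Fr\o nsdal, Lichnerowicz and Sternheimer \cite{bffls}, asks for an associative deformation of a commutative algebra in the direction of a given Poisson bracket. Kontsevich \cite{kon} solved the problem for affine space and for real manifolds by means of his formality theorem. For smooth affine varieties see Yekutieli \cite{yek} and Dolgushev, Tamarkin and Tsygan \cite{dtt}. Without smoothness a quantization may fail to exist, as Mathieu \cite{mat} showed.

The main theorem of Filip \cite[Theorem 5.9]{fil} states that this failure never occurs on an affine toric variety $X$ over an algebraically closed field of characteristic zero. His argument is the only earlier one that we know of. It describes Poisson structures through the Hodge decomposition of Hochschild cohomology and writes $X$ as the quotient of a smooth variety $Y$ by Cox's construction \cite{cox}. It then lifts the given structure to an invariant Poisson structure on $Y$, quantizes the lift, and restricts to invariant functions. This works for simplicial cones. However, the required lift can fail to exist already on the three-dimensional quadric cone (see Example \ref{ex cone}).

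In this paper we prove the theorem directly, over any field of characteristic zero. We keep Filip's idea of quantizing on $Y$, but lift the bracket only as a bivector field. The Jacobi identity is restored by adding terms in some formal variables $u_i$, and these variables are divided out after quantization. The added terms exist because the obstruction is a trivector field: each of its homogeneous parts has negative degree on at most three rays of the cone, and three rays are always linearly independent. No Hodge decomposition, computation of Hochschild cohomology or invariant theory is needed. The only deep result we use is the formality theorem for affine space, with its standard properties.

Several of the tools come from earlier work. The Poisson structure that we build has the shape that Xu \cite[Proposition 2.1]{xu} attaches to a triangular dynamical $r$-matrix. The complex in which we solve the Jacobi identity was used by Calaque \cite[Proposition 2.1 and \S3.2]{cal} for reductive homogeneous spaces, and by Esposito, Kraft and Schnitzer \cite[\S4.2]{eks} for free proper actions. The last step is a simple case of quantum Hamiltonian reduction: Kontsevich's tangent map \cite[\S8]{kon} supplies central elements, and we divide by them (compare \cite[\S4]{flv}). Our contribution is the observation that for every toric variety this complex is exact where it needs to be, although the action on $Y$ is not free.

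Section 2 fixes notation and recalls the formality theorem. In Section 3 we construct the auxiliary Poisson structure (see Proposition \ref{prop lift}). In Section 4 we quantize it and deduce the main result, Theorem \ref{th main}.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $0$. A \emph{Poisson structure} on a commutative $k$-algebra $D$ is a skew-symmetric biderivation that satisfies the Jacobi identity. A \emph{formal deformation} of $D$ is an associative $k[[\hbar]]$-bilinear product on $D[[\hbar]]$ that reduces modulo $\hbar$ to the product of $D$. Such a product is automatically $\hbar$-adically continuous.

\begin{definition}
A \emph{quantization} of a Poisson structure $p$ on $D$ is a formal deformation $*$ with
$$a*b\equiv ab+\tfrac{\hbar}{2}\,p(a,b)\pmod{\hbar^2}\qquad\text{for all }a,b\in D.$$
\end{definition}

Polyvector fields act on functions by $(v_1\wedge\dots\wedge v_q)(f_1,\dots,f_q)=\det(v_i(f_j))$. We normalize the Schouten bracket so that
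\begin{equation}\label{eq schouten}
[v\wedge w,Q]=v\wedge[w,Q]-w\wedge[v,Q]
\end{equation}
for vector fields $v,w$. If $P$ is a bivector field, then $\frac12[P,P]$ is, up to sign, its Jacobiator $(f,g,h)\mapsto\sum_{\mathrm{cyclic}}P(f,P(g,h))$.

\subsection{The formality theorem}
The following theorem is due to Kontsevich \cite[\S\S6--7]{kon} when $k\supset\RR$. For arbitrary $k$ it is proved by Calaque and Van den Bergh \cite[\S9 and Appendix A]{cvdb}, building on work of Tamarkin and Halbout.

\begin{theorem}[Formality for affine space]\label{th form}
There is an $L_\infty$-morphism $(U_n)_{n\geq1}$ from the polyvector fields of $k[t_1,\dots,t_s]$ to its Hochschild cochains such that:
\begin{enumerate}
\item[(a)] $U_1$ is the Hochschild--Kostant--Rosenberg map, so $U_1(\gamma)=\gamma$ for functions and vector fields and $U_1(\gamma)=\frac12\gamma$ for bivector fields;
\item[(b)] each $U_n$ is $\mathrm{GL}_s$-equivariant and is given by polydifferential operators with constant coefficients;
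\item[(c)] for $n\geq2$, $U_n$ vanishes whenever one of its arguments is a linear vector field.
\end{enumerate}
\end{theorem}

By (b), the same formulas define an $L_\infty$-morphism satisfying (a) and (c) when some variables are inverted and power series are allowed in others. For a Poisson bivector field $\Pi$ on such a ring put
\begin{equation}\label{eq star}
\begin{aligned}
f*g&:=fg+\sum_{n\geq1}\frac{\hbar^n}{n!}U_n(\Pi,\dots,\Pi)(f,g),\\
\Phi(\gamma)&:=\sum_{n\geq0}\frac{\hbar^n}{n!}U_{n+1}(\Pi,\dots,\Pi,\gamma).
\end{aligned}
\end{equation}
The $L_\infty$-relations imply that $*$ is a quantization of $\Pi$ and that the tangent map $\Phi$ intertwines $[\hbar\Pi,\cdot\,]$ with the Hochschild differential of $*$ (see \cite[\S8.1]{kon}). For functions $f,g$ the latter property reads
\begin{equation}\label{eq tangent}
f*\Phi(g)-\Phi(g)*f=\pm\hbar\,\Phi\big(\Pi(\,\cdot\,,g)\big)(f).
\end{equation}

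\subsection{Toric notation}
Let $M$ and $N$ be dual lattices and let $\sigma\subset N_\RR$ be a rational polyhedral cone that contains no line. Write $a_1,\dots,a_m\in N$ for the primitive generators of its rays. The corresponding affine toric variety is $\spec(A)$, where $A:=k[\Lambda]$ and $\Lambda:=\sigma^\vee\cap M$. The semigroup $\Lambda$ generates the group $M$. We put $N_k:=N\otimes k$.

\begin{lemma}\label{lem three}
Any three or fewer of $a_1,\dots,a_m$ are linearly independent in $N_k$.
\end{lemma}
\begin{proof}
It suffices to exclude a nontrivial relation over $\QQ$. Such a relation has coefficients of both signs, since $\sigma$ contains no line. With at most three terms, one of the signs occurs only once. Then some $a_j$ is a positive combination of other generators, which is impossible for a ray.
\end{proof}

Choose $a_{m+1},\dots,a_d\in N$ such that $a_1,\dots,a_d$ span $N_k$ (none are needed if $\sigma$ is full-dimensional). We regard $M$ as a sublattice of $\ZZ^d$ via $R\mapsto(\lan a_j,R\ran)_j$ and set
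$$B:=k[x_1,\dots,x_m,x_{m+1}^{\pm1},\dots,x_d^{\pm1}],\qquad x^R:=\prod_jx_j^{\lan a_j,R\ran}.$$
Then $A$ is the span of those monomials of $B$ whose $\ZZ^d$-degree lies in $M$.

Let $W$ be the $k$-vector space with basis $e_j:=x_j\partial_{x_j}$, $1\leq j\leq d$. Define the surjection $\rho:W\to N_k$ by $\rho(e_j)=a_j$, extend it to exterior powers, and fix a basis $\xi_1,\dots,\xi_r$ of its kernel in $W$. Since $w(x^\lam)=\lan\rho(w),\lam\ran x^\lam$ for $w\in W$ and $\lam\in M$, the $\xi_i$ are commuting linear vector fields that annihilate $k[M]$. For $w\in\ext^qW$ we get
\begin{equation}\label{eq restr}
(x^Rw)(x^{\lam_1},\dots,x^{\lam_q})=\rho(w)(\lam_1,\dots,\lam_q)\,x^{R+\lam_1+\dots+\lam_q}.
\end{equation}

Let $L^q$ be the span of the $q$-vector fields on $\spec(B)$ whose $\ZZ^d$-degree lies in $M$. The space $L:=\bigoplus_qL^q$ is closed under the wedge product and the Schouten bracket, and $[\xi_i,L]=0$. For $R\in M$ and $S\subset\{1,\dots,d\}$ put
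$$J(R):=\{j\leq m~|~\lan a_j,R\ran<0\},\qquad e_S:=\ext_{j\in S}\,e_j.$$
The coefficient of $x^Re_S$ in the frame $\partial_{x_1},\dots,\partial_{x_d}$ is $x^R\prod_{j\in S}x_j$. Hence $L$ has as a basis those $x^Re_S$ for which
\begin{equation}\label{eq reg}
\lan a_j,R\ran\geq-1\text{ for all }j\leq m\qquad\text{and}\qquad J(R)\subset S.
\end{equation}

\section{Lifting Poisson structures}

In this section $p$ is a Poisson structure on $A$. We first lift it without regard to the Jacobi identity.

\begin{lemma}\label{lem biv}
There exists $P_0\in L^2$ whose restriction to $A$ is $p$.
\end{lemma}
\begin{proof}
The biderivation $p$ extends to the localization $k[M]$ of $A$. It is therefore a finite sum
$$p(x^\lam,x^\mu)=\sum_Rf_R(\lam,\mu)\,x^{R+\lam+\mu},\qquad 0\neq f_R\in\ext^2N_k.$$
Fix $R$ in this sum and $j\in J(R)$. As $p$ preserves $A$, we have $f_R(\lam,\mu)=0$ for all $\lam,\mu\in\Lambda$ with $\lan a_j,R+\lam+\mu\ran<0$. The set $\Lambda\cap a_j^\perp$ spans the hyperplane $a_j^\perp$, so $f_R$ vanishes on $a_j^\perp\times a_j^\perp$. In other words, $a_j$ divides $f_R$ in $\ext N_k$.

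There is $\mu\in\Lambda$ with $\lan a_j,\mu\ran=1$: take such an element of $M$ and add a large multiple of a lattice point in the relative interior of the facet $\sigma^\vee\cap a_j^\perp$. If $\lan a_j,R\ran\leq-2$, then also $f_R(a_j^\perp,\mu)=0$, which forces $f_R=0$. Thus $\lan a_j,R\ran=-1$.

If linearly independent vectors divide $f_R$, then so does their wedge product. Lemma \ref{lem three} now shows that $|J(R)|\leq2$ and that $\rho(e_{J(R)})$ divides $f_R$. Since $\rho$ is surjective, $f_R=\rho(e_{J(R)}\wedge w_R)$ for some $w_R\in\ext^{2-|J(R)|}W$. By \eqref{eq restr} and \eqref{eq reg} we can take $P_0:=\sum_Rx^Re_{J(R)}\wedge w_R$.
\end{proof}

Now adjoin variables $u=(u_1,\dots,u_r)$ of $\ZZ^d$-degree $0$. Let $L^q_n\subset L^q[u]$ consist of the elements that are homogeneous of degree $n$ in $u$, and define
$$\delta:=\sum_{i=1}^r\xi_i\wedge\frac{\partial(\,\cdot\,)}{\partial u_i}:\ L^q_{n+1}\to L^{q+1}_n.$$

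\begin{lemma}\label{lem exact}
Let $T\in L^3_n$ satisfy $\delta T=0$. If $n=0$, assume also that $T$ vanishes on $A$. Then $T\in\delta L^2_{n+1}$.
\end{lemma}
\begin{proof}
We may treat each degree $R\in M$ separately, so let $T\neq0$ have degree $R$. Then $|J(R)|\leq3$ by \eqref{eq reg}. By Lemma \ref{lem three} there is a set $I\supset J(R)$ such that $(a_j)_{j\in I}$ is a basis of $N_k$. The $\xi_i$ together with the $e_j$, $j\in I$, form a basis of $W$. Hence the degree $R$ part of $L[u]$ is
$$k[u]\otimes\big(\ext W\wedge x^Re_{J(R)}\big)=\bigoplus_{J(R)\subset S\subset I}\Omega\wedge x^Re_S,$$
where $\Omega:=k[u]\otimes\ext\lan\xi_1,\dots,\xi_r\ran$. Reading $\xi_i$ as $du_i$ identifies $(\Omega,\delta)$ with the de Rham complex of $k[u]$.

Write $T=\sum_S\alpha_S\wedge x^Re_S$. The forms $\alpha_S$ are closed. None of them is a nonzero constant function. This is clear for $n>0$, and for $n=0$ it follows from \eqref{eq restr}, because the $\rho(e_S)$ with $S\subset I$ are linearly independent. By the Poincar\'e lemma every $\alpha_S$ is exact.
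\end{proof}

\begin{proposition}\label{prop lift}
There exist $P_n\in L^2_n$, $n\geq1$, such that
$$\Pi:=\sum_{i=1}^r\xi_i\wedge\partial_{u_i}+P_0+P_1+P_2+\cdots$$
is a Poisson structure on $B[[u]]$. It satisfies $\Pi(\,\cdot\,,u_i)=\xi_i$, and $\Pi(a,b)|_{u=0}=p(a,b)$ for $a,b\in A$.
\end{proposition}
\begin{proof}
The last sentence holds for any choice of $P_1,P_2,\dots$. Consider the bivector field $\pi:=\sum_i\xi_i\wedge\partial_{u_i}$. By \eqref{eq schouten} we have $[\pi,\pi]=0$ and $[\pi,Q]=\delta Q$ for $Q\in L[u]$. So $\delta$ is a derivation of the bracket, and $[\Pi,\Pi]=0$ amounts to
\begin{equation}\label{eq rec}
\delta P_{n+1}=-T_n\quad(n\geq0),\qquad\text{where }T_n:=\tfrac12\sum_{i+j=n}[P_i,P_j]\in L^3_n.
\end{equation}
Suppose that $P_0,\dots,P_n$ have been found. Using $\delta P_0=0$, the earlier equations and the Jacobi identity of the Schouten bracket, we get
$$\delta T_n=\sum_{i+j=n}[\delta P_i,P_j]=-\tfrac12\sum_{i+j+l=n-1}[[P_i,P_l],P_j]=0.$$
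Moreover, $T_0$ vanishes on $A$ because $p$ satisfies the Jacobi identity. Lemma \ref{lem exact} therefore provides a solution $P_{n+1}$ of \eqref{eq rec}.
\end{proof}

The rest of this section is not needed for the main theorem. It shows that the variables $u_i$ cannot be left out.

\begin{example}\label{ex cone}
For the quadric cone we have $B=k[x_1,x_2,y_1,y_2]$, $A=k[x_iy_j~|~i,j=1,2]$ and $r=1$. Put
$$\xi=\sum_i(x_i\partial_{x_i}-y_i\partial_{y_i}),\qquad\omega=\sum_i\partial_{x_i}\wedge\partial_{y_i},\qquad t=x_1y_1+x_2y_2.$$
Since $\omega(\,\cdot\,,t)=\xi$, the Jacobiator of $t\omega$ is $\Theta:=t\,\xi\wedge\omega$, which vanishes on $A$. Thus $t\omega$ restricts to a Poisson structure $p$ on $A$. Similarly, the Jacobiator of $\xi\wedge\partial_u+F(t,u)\,\omega$ is $(F_u+FF_t)\,\xi\wedge\omega$, so in Proposition \ref{prop lift} we can take
$$\Pi=\xi\wedge\partial_u+\frac{t}{1+u}\,\omega.$$

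We claim that no $P\in L^2$ with $[P,P]=0$ restricts to $p$. For such a $P$, \eqref{eq restr} gives $\xi\wedge(P-t\omega)=0$. The four coefficients of $\xi$ form a regular sequence, so $P=t\omega+\xi\wedge v$ for a polynomial vector field $v$. Passing to the component of $\xi$-weight zero, we may assume $[\xi,v]=0$. By \eqref{eq schouten}, $[P,P]=0$ then becomes $[v,\Theta]=\pm\Theta$. As $\Theta$ is homogeneous, the linear part of $v$ satisfies the same equation, so assume that $v$ is linear.

Contraction with a constant volume form takes $\Theta$ to a nonzero scalar multiple of $d(t^2)$. The equation thus gives $v(t^2)=(\tr v\pm1)\,t^2$, that is, $v(t)=ct$ with $2c=\tr v\pm1$. But $t$ is a nondegenerate quadratic form in four variables, so $v(t)=ct$ implies $\tr v=2c$. This is a contradiction.
\end{example}

\begin{remark}
The proof of \cite[Theorem 5.9]{fil} uses a Poisson lift of $p$ in $L^2$, taken from the proof of \cite[Proposition 5.7]{fil}. There the forms $f_R$ are extended by zero on one fixed complement of $M\otimes k$ in $k^d$. This gives a Poisson structure on the Laurent polynomials, but its regularity is tested only on elements of $A$, and it may have poles on $\spec(B)$. In Lemma \ref{lem exact} the splitting depends on $R$, which keeps all terms regular.
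\end{remark}

\section{Deformation quantization}

It remains to quantize $\Pi$ and to remove the variables $u_i$. The next lemma removes one variable.

\begin{lemma}\label{lem red}
Let $D$ be a commutative $k$-algebra and let $C=(D[[y]][[\hbar]],*)$ be a formal deformation of $D[[y]]$ with first-order term $\gamma$. Suppose that $C$ has a central element $z\equiv y\pmod\hbar$. Then there are a formal deformation of $D$ with first-order term $(a,b)\mapsto\gamma(a,b)|_{y=0}$ and a surjective homomorphism $\varepsilon$ from $C$ onto it that reduces modulo $\hbar$ to evaluation at $y=0$.
\end{lemma}
\begin{proof}
The $k[[\hbar]]$-linear map $D[[\hbar]]\oplus C\to C$, $(a,c)\mapsto a+z*c$, is bijective modulo $\hbar$ and hence bijective. So $D[[\hbar]]$ is a complement of the two-sided ideal $z*C$. Let $\varepsilon:C\to D[[\hbar]]$ be the projection, and give $D[[\hbar]]$ the product of $C/(z*C)$. Modulo $\hbar$ the map $\varepsilon$ is evaluation at $y=0$. For $a,b\in D$ we have $\varepsilon(ab)=ab$, and so their new product is
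\[\varepsilon(a*b)\equiv ab+\hbar\,\gamma(a,b)|_{y=0}\pmod{\hbar^2}.\qedhere\]
\end{proof}

\begin{theorem}\label{th main}
Let $\spec(A)$ be an affine toric variety over a field of characteristic $0$. Then every Poisson structure $p$ on $A$ has a quantization.
\end{theorem}
\begin{proof}
Take $\Pi$ from Proposition \ref{prop lift} and define $*$ and $\Phi$ by \eqref{eq star}. The maps $U_n$ preserve the $\ZZ^d$-degree, by Theorem \ref{th form}(b) applied to diagonal matrices. All terms of $\Pi$ have degree in $M$, and $A[[u]]$ consists of the series in $B[[u]]$ all of whose terms have degree in $M$. Therefore $C:=A[[u]][[\hbar]]$ is closed under $*$ and contains the elements
$$z_i:=\Phi(u_i)\equiv u_i\pmod\hbar.$$
The vector field $\Pi(\,\cdot\,,u_i)=\xi_i$ is linear, so $\Phi(\xi_i)=\xi_i$ by Theorem \ref{th form}(a) and (c). For $f\in C$, equation \eqref{eq tangent} gives
$$f*z_i-z_i*f=\pm\hbar\,\xi_i(f)=0.$$
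Thus $z_1,\dots,z_r$ are central in $C$.

Apply Lemma \ref{lem red} to $y=u_r,\dots,u_1$ in turn. At each step the images of the remaining $z_i$ are still central and congruent to $u_i$ modulo $\hbar$. We arrive at a formal deformation of $A$ with first-order term $\frac12\Pi(a,b)|_{u=0}=\frac12p(a,b)$.
\end{proof}

\end{document}
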